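# Exact dimer amplitudes and the Haldane–large-$D$ transition of the weakly alternating spin-1/2 $XXZ$ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition between the Haldane phase and the large-$D$ (LD) phase of the alternating spin-1/2 chain is governed by the amplitudes with which the transverse and longitudinal bond alternations enter the sine-Gordon Hamiltonian. For the interacting chain these amplitudes have been known only numerically. We obtain them in closed form for $0<\Delta<1$, by proving two relations between matrix elements of the antiperiodic $XXZ$ ring. They fix the phase boundary and the prefactor of the gap at weak alternation. The transition occurs where the uniform chains built from the even and from the odd bonds have equal spin-wave velocities. At the isotropic point we find the dimer correlation amplitude $(\pi^2/9)(2\pi)^{-3/2}$, in place of the value $(2\pi)^{-3/2}$ inferred earlier from numerical data.

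## §1. Introduction

The Haldane phase [1] of the spin-1 chain can be reached continuously from a dimerized spin-1/2 chain. Hida [2,3] studied this connection numerically in the model

$$\mathcal H_D=2J\sum_j\mathbf S_{2j}\cdot\mathbf S_{2j+1}+2J'\sum_j\mathbf S_{2j-1}\cdot\mathbf S_{2j}+D\sum_j(S^z_{2j-1}+S^z_{2j})^2, \tag{1.1}$$

with $J>0>J'$. A rotation of half of the spins about the $z$-axis brings it to the form

$$\mathcal H=2J_0\sum_j\left\{h_j^\perp+\Delta h_j^z+(-1)^j(\delta_\perp h^\perp_j+\delta_z h_j^z)\right\}, \tag{1.2}$$

where $h_j^\perp=S_j^xS_{j+1}^x+S_j^yS_{j+1}^y$ and $h_j^z=S_j^zS_{j+1}^z$. With $\kappa=|J'|/J-1$ and $\tilde D=D/J$, the parameters are

$$2J_0=(2+\kappa)J,\quad \Delta=\frac{\tilde D-\kappa}{2+\kappa},\quad \delta_\perp=\frac{-\kappa}{2+\kappa},\quad \delta_z=1-\frac{\tilde D}{2+\kappa}. \tag{1.3}$$

Okamoto, Nishino and Saika [4] and Okamoto [5] explained the Haldane-LD transition by the competition between $\delta_\perp$ and $\delta_z$. Using a self-consistent harmonic approximation, Okamoto found

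$$\epsilon_{\rm gap}\sim|\delta_\perp+r\delta_z|^{\nu},\qquad \nu=\frac{2}{4-\eta},\qquad r\approx\frac\eta2, \tag{1.4}$$

where $\eta$ is the decay exponent of the staggered $S^z$ correlation. He also derived the exponents of the string order. His weight $r$, which locates the transition, is approximate, and the prefactor of the gap was left open.

The amplitude of the staggered part of $S^z_j$ [6] and the sine-Gordon mass formula [7] are now known exactly. The missing ingredients are the amplitudes of $h_j^\perp$ and $h_j^z$. Orignac [8] estimated them at $\Delta=1$, and Takayoshi and Sato [9] fitted them to numerical gaps. The best values are the density-matrix renormalization group (DMRG) results of Hikihara, Furusaki and Lukyanov [10], who noted that an exact formula was available only for free fermions. We know of no later solution. In a related problem, Sedlmayr et al. [11] found that backscattering at a junction of two chains disappears when the velocities match. They derived this for weak interaction and supported it numerically beyond that.

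In this paper we determine both amplitudes exactly for $\Delta=\cos\gamma$ with $0<\gamma<\pi/2$. In particular,

$$r=\frac{\sin\gamma-\gamma\cos\gamma}{\gamma-\sin\gamma\cos\gamma}. \tag{1.5}$$

In §2 we reduce the problem to two statements about a finite uniform ring. These are proved in §3 and §4, with no use of field theory. The phase boundary and the gap follow in §5. In §6 we compare with published data and state the limits of the result.

## §2. Reduction to the uniform chain

At $\delta_\perp=\delta_z=0$ the chain is described at low energies by a Gaussian field $\theta$. With unit lattice spacing, the exponent and the velocity are

$$\eta=\frac{\pi}{\pi-\gamma},\qquad v=\frac{\pi J_0\sin\gamma}{\gamma}. \tag{2.1}$$

We normalize $\langle e^{i\theta(x)}e^{-i\theta(0)}\rangle=|x|^{-\eta}$. The leading staggered parts of the lattice operators are

$$S_j^z\simeq(-1)^jA\sin\theta,\qquad h_j^\perp\simeq(-1)^jd_\perp\cos\theta,\qquad h_j^z\simeq(-1)^jd_z\cos\theta . \tag{2.2}$$

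The first amplitude is given by [6]

$$A^2=\frac4{\pi^2}\left[\frac{\Gamma(\frac{\pi}{2\gamma}-\frac12)}{2\sqrt\pi\,\Gamma(\frac\pi{2\gamma})}\right]^{\eta}\exp\int_0^\infty\frac{dt}{t}\left\{\frac{\sinh[(1-\frac{2\gamma}\pi)t]}{\sinh[(1-\frac\gamma\pi)t]\cosh\frac{\gamma t}\pi}-(2-\eta)e^{-2t}\right\}. \tag{2.3}$$

Such amplitudes can be read from matrix elements between low-lying states of a ring [12]. We take $L=2M$ sites with $S^\pm_{L+1}=-S^\pm_1$. The lowest level is then a doublet $|\pm\rangle$, exchanged by spin reversal, which corresponds to the fields $e^{\pm i\theta/2}$ [13]. Its splitting is the quantity used by Kitazawa [14] to locate Gaussian transitions. We define

$$m=\langle+|S_1^z|-\rangle,\qquad e_\perp=\langle+|h_1^\perp|-\rangle,\qquad e_z=\langle+|h_1^z|-\rangle . \tag{2.4}$$

In the Gaussian model only one of $e^{\pm i\theta}$ has such a matrix element, and its modulus is $(2\pi/L)^{\eta/2}$. Hence, as $L\to\infty$,

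$$|m|\simeq\frac A2\left(\frac{2\pi}L\right)^{\eta/2},\qquad \frac{e_\perp}{im}\to\frac{d_\perp}A,\qquad \frac{e_z}{im}\to\frac{d_z}A. \tag{2.5}$$

Here we have fixed the common sign of $d_\perp$ and $d_z$, which is a convention.

We shall prove the following for the Bethe states $|\pm\rangle$ constructed in §3.

**Theorem.** *Let $0<\gamma<\pi/2$, and let $\zeta=2\sum_j\lambda_j$, where the $\lambda_j$ are the Bethe roots of $|+\rangle$. For every even $L$,*

$$e_\perp+\Delta e_z=im\sin\gamma\,\coth\zeta . \tag{2.6}$$

*As $L\to\infty$, we have $\coth\zeta=1+O(L^{-2\gamma/(\pi-\gamma)})$ and*

$$e_z+\Delta e_\perp=\frac{\sin\gamma}{\gamma}\,(e_\perp+\Delta e_z)+O(L^{-2}\ln^3L). \tag{2.7}$$

## §3. Exact relations for a finite ring

For any function of $z$ we write $f^\pm=f(z\pm\gamma/2)$ and $f^{\pm\pm}=f(z\pm\gamma)$. We put $s(z)=\sin^Lz$. For operators on two spins we use the notation

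$$[a,b,c]=\tfrac a2(1+\sigma^z\sigma^z)+\tfrac b2(1-\sigma^z\sigma^z)+c(\sigma^+\sigma^-+\sigma^-\sigma^+).$$

Let $R(u,\gamma)=[\sin(u+\gamma),\sin u,\sin\gamma]$. With an auxiliary spin $0$ and $u=z-\gamma/2$, define

$$T(z)=R_{0L}\cdots R_{01},\qquad t(z)={\rm tr}_0\,\sigma_0^zT(z). \tag{3.1}$$

We use the following facts of the algebraic Bethe ansatz [15]. The $t(z)$ commute with the antiperiodic Hamiltonian. They commute with each other, and continue to do so if $u$ is shifted by a constant at one site. For $Q(z)=\prod_{j=1}^M\sin(z-i\lambda_j)$ with distinct roots, the vector $\prod_jT_{12}(i\lambda_j)|\!\uparrow\cdots\uparrow\rangle$ has the eigenvalue

$$\Lambda=(s^+Q^{--}-s^-Q^{++})/Q, \tag{3.2}$$

provided that this function has no poles. For real roots the vector is nonzero if the Gaudin matrix, the Jacobian of the logarithmic Bethe equations, is nonsingular.

Taking the adjoint of each entry of $R_{0j}$, viewed as a matrix in the auxiliary space, gives $-\sigma_0^yR_{0j}\sigma_0^y$ evaluated at $-\bar z$. Therefore $t(z)^\dagger=-t(-\bar z)$, and $t(z)$ is normal.

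**The two states.** Let $p_x(\lambda)=2\arctan(\cot x\tanh\lambda)$ and

$$N(\lambda)=Lp_{\gamma/2}(\lambda)-\sum_lp_\gamma(\lambda-\lambda_l).$$

At $z=i\lambda$ the argument of $s^+/Q^{++}$ is $N(\lambda)/2$. The Bethe equations of the lowest antiperiodic state [13] read

$$N(\lambda_j)=\pi(2j-M),\qquad j=1,\dots,M. \tag{3.3}$$

They are the stationarity conditions of the Yang-Yang function [16]

$$\mathcal S=\sum_j\left\{L\int_0^{\lambda_j}p_{\gamma/2}-\pi(2j-M)\lambda_j\right\}-\sum_{j<l}\int_0^{\lambda_l-\lambda_j}p_\gamma .$$

We have $p_x(\pm\infty)=\pm(\pi-2x)$ and

$$\sum_j(2j-M-1)\lambda_j\le\sum_{j<l}|\lambda_l-\lambda_j|\le(M-1)\sum_j|\lambda_j| .$$

Thus $\mathcal S\ge(\pi-2\gamma)\sum_j|\lambda_j|-{\rm const}$, and $\mathcal S$ has a real minimizer. The minimizer is ordered, by the rearrangement inequality, and its entries are distinct, by (3.3). We use this solution $\lambda_1<\dots<\lambda_M$.

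By (3.3), the function $2s/(Q^+Q^-)$ has the same residue at the two points $i\lambda_j\pm\gamma/2$, namely $iv_j=2s^+/(Q^{++}Q')|_{z=i\lambda_j}$. The phase of $s^+/Q^{++}$ is $(-1)^ji^{-M}$ and that of $Q'$ is $(-1)^{M-j}i^{M-1}$. Therefore $v_j>0$. Matching the limits at $\pm i\infty$, we get

$$\frac{2s}{Q^+Q^-}=y^++y^-,\qquad y(z)=\cosh\zeta+i\sum_jv_j\cot(z-i\lambda_j), \tag{3.4}$$

with $\sum_jv_j=\sinh\zeta$ and $y(\pm i\infty)=e^{\pm\zeta}$. In particular $\zeta>0$.

It follows that $y(-\bar z)=\overline{y(z)}$, that ${\rm Im}\,y>0$ for $0<{\rm Re}\,z<\pi/2$, and that $y>0$ on ${\rm Re}\,z=\pi/2$. So all $M$ zeros of the trigonometric polynomial $\hat Q=yQ$ are imaginary, modulo $\pi$. This $\hat Q$ is the second solution of Baxter's equation, constructed as in [17].

Equations (3.2) and (3.4) give

$$\Lambda=\tfrac12Q^{++}Q^{--}(y^{++}-y^{--})=\frac{s^+Q^{--}}{Q}\,\frac{y^{++}-y^{--}}{y+y^{++}}, \tag{3.5}$$

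$$y^{++}-y^{--}=i\sum_j\frac{2v_j\sin2\gamma}{\cos2(z-i\lambda_j)-\cos2\gamma}. \tag{3.6}$$

On the imaginary axis $(y+y^{++})/(y+y^{--})=(-1)^Me^{iN}$. Differentiating at $\lambda_j$ gives $N'(\lambda_j)v_j=\sum_lp_\gamma'(\lambda_j-\lambda_l)v_l$, where $p'_\gamma>0$. The Gaudin matrix $N'(\lambda_j)\delta_{jl}+p'_\gamma(\lambda_j-\lambda_l)$ is therefore strictly diagonally dominant with the weights $v_l$, and so nonsingular.

We call the normalized Bethe vector $|+\rangle$ and set $|-\rangle=\prod_j\sigma_j^x|+\rangle$. Spin reversal changes the sign of $t$, so that $t|\pm\rangle=\pm\Lambda|\pm\rangle$ and $\langle+|-\rangle=0$.

**Two derivatives of the transfer matrix.** Let $t_u$ and $t_\gamma$ be obtained from $t$ by replacing the single factor $R_{01}$ with $\partial_uR_{01}$ and $\partial_\gamma R_{01}$ respectively. The latter derivative is taken at fixed $u$.

Commutativity gives $[t_u(z),t(z')]+[t(z),t_u(z')]=0$. Its matrix element shows that $\langle+|t_u(z)|-\rangle/\Lambda(z)$ is independent of $z$. We may thus write

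$$\langle+|t_u(z)|-\rangle=-\omega\Lambda(z),\qquad \langle+|t_\gamma(z)|-\rangle=k(z)\Lambda(z), \tag{3.7}$$

with a constant $\omega$ and a function $k$ which is rational in $e^{2iz}$.

At $u=0$ the matrix $R$ is $\sin\gamma$ times the permutation. Hence $|\Lambda(\pm\gamma/2)|=\sin^L\gamma$, and ${\rm tr}_0[\sigma_0^zT(\gamma/2)Y_{01}]=Y_{12}\,t(\gamma/2)$ for any two-spin operator $Y$. We also have

$$\partial_uR|_{u=0}=[\cos\gamma,1,0],\qquad \partial_\gamma R=\cot\gamma\;R-\frac{\sin u}{\sin\gamma}\,[1,\cos\gamma,0].$$

Multiplication by the permutation exchanges $b$ and $c$ in $[a,b,c]$, and $[a,0,c]=2ah^z+2ch^\perp+a/2$. Therefore

$$\omega=\frac{2(e_\perp+\Delta e_z)}{\sin\gamma},\qquad k'(\gamma/2)=\frac{2(e_z+\Delta e_\perp)}{\sin^2\gamma}. \tag{3.8}$$

**A difference equation for $k$.** With a second auxiliary spin $0'$,

$$t^+t^-={\rm tr}_{00'}\,\sigma_0^z\sigma_{0'}^zX_L\cdots X_1,\qquad X_j=R_{0j}(z,\gamma)R_{0'j}(z-\gamma,\gamma).$$

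We use the usual fusion property [18]. Direct multiplication shows that $X_j$ acts on the singlet of $0,0'$ as the number $\sin(z+\gamma)\sin(z-\gamma)$. Thus $X_j$ is block triangular. At $z=0$ it equals $-\sin^2\gamma\,(1-P_{00'})P_{0j}$, where $P$ denotes the permutation, so its triplet block is $O(z)$.

Both statements hold site by site, for any value of $\gamma$. We may therefore replace $\gamma$ by $\gamma_1$ in $X_1$ alone, and the trace is still a multiple of the identity plus $O(z^L)$. Differentiation at $\gamma_1=\gamma$ gives

$$t_\gamma^+t^-+t^+(t_\gamma^--t_u^-)=\text{scalar}+O(z^L).$$

Between $\langle+|$ and $|-\rangle$ the scalar drops out, and we find

$$E(z)\equiv k^+-k^--\omega=O(z^L)\qquad(z\to0). \tag{3.9}$$

This is an off-diagonal counterpart of the functional equations for the two-site density matrix [19].

**Proof of (2.6).** Put $\chi=Q^+Q^-/s$. By (3.2),

$$G\equiv k(\chi^--\chi^+)=\frac{k\Lambda\,Q^2}{s^+s^-}.$$

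Both $\chi$ and $G$ have period $\pi$. Modulo $\pi$, the only pole of $\chi$ is at $0$ and the only poles of $G$ are at $\pm\gamma/2$. By (3.9), the residues of $G$ add up to ${\rm Res}_0\,\chi(k^+-k^-)=\omega\,{\rm Res}_0\,\chi$. Integrating around a period strip, we obtain

$$G(i\infty)-G(-i\infty)=\omega\,\{\chi(i\infty)-\chi(-i\infty)\}. \tag{3.10}$$

As ${\rm Im}\,z\to\pm\infty$ only the diagonal entries of $R$ contribute, and $\partial_\gamma\ln\sin(u+\gamma)\to\mp i$. So $t_\gamma/s\to\mp i\sigma_1^z$ on states of zero magnetization. Hence $G(\pm i\infty)=\mp2im\,e^{\mp\zeta}$, while $\chi(\pm i\infty)=e^{\mp\zeta}$. Equation (3.10) becomes $\omega=2im\coth\zeta$, which is (2.6).

## §4. The limit of a long ring

Equation (3.9) suggests that $k$ approaches a linear function of slope $\omega/\gamma$. We now prove this. Below, $C$ denotes constants that depend only on $\gamma$, the sign $\asymp$ means that a ratio lies between two such positive constants, and $L$ is large. We put

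$$\alpha(\lambda)=\arg y(\gamma/2+i\lambda)\in(0,\pi),\qquad w=\frac1{\sin\alpha},\qquad \rho(\lambda)=\left|\tanh\frac{\pi\lambda}{2\gamma}\right|^L,$$

$$\psi=\frac{y^--y^+}{y^-+y^+}=\frac{Q^+\hat Q^--Q^-\hat Q^+}{2s}. \tag{4.1}$$

Note that $\rho\le\exp(-2Le^{-\pi|\lambda|/\gamma})$, and that $|\omega|\le C$ by (3.8).

**Bounds on $y$ and $\psi$.** Let $\ell=\ln y$ on $0<x={\rm Re}\,z<\pi$, chosen real on $x=\pi/2$. By the maximum principle, ${\rm Im}\,\ell$ lies between $0$ and $\pi-2x$. Consequently $\ell'$ is bounded on each narrower strip, uniformly in $L$.

On ${\rm Re}\,z=\gamma/2+\varepsilon$ with $0<\varepsilon\le\gamma/2$, it also follows that $|{\rm Im}(\ell^--\ell^+)|\le\max(\pi-2\varepsilon,2\gamma)$. Since $1-\psi^2=\cosh^{-2}[(\ell^--\ell^+)/2]$, we have $|1-\psi^2|\le C/\varepsilon^2$ there. To reach $\varepsilon=0$ we use

$$1-(\psi^+)^2=\frac{4yy^{++}}{(y+y^{++})^2}=Q\hat Q\,\frac{Q^{++}\hat Q^{++}}{(s^+)^2}. \tag{4.2}$$

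Move $z$ from $i\lambda$ to $i\lambda+1/L$. The modulus of $Q\hat Q$ does not decrease, because its zeros are imaginary. The remaining factor changes by a bounded ratio, because its logarithmic derivative is $O(L)$. Using also $\psi(-\bar z)=-\overline{\psi(z)}$, we find

$$|\psi|\le CL\quad({\rm Re}\,z=\pm\gamma/2),\qquad |\psi|\le C\quad({\rm Re}\,z=\pm\gamma). \tag{4.3}$$

In the strip $|{\rm Re}\,z|<\gamma/2$, consider $n=\ln y^+-\ln y^--i\pi$ with principal logarithms. It satisfies $|{\rm Im}\,n|<\pi$, and by (3.4) it has a zero of order $L$ at the origin. The Schwarz lemma gives $|\tanh(n/4)|\le|\tan(\pi z/2\gamma)|^L$. On the imaginary axis $n=i(2\alpha-\pi)$ and $1/\psi=i\cot\alpha$. Hence

$$|\alpha-\pi/2|\le2\rho;\qquad w\le C\ \text{ and }\ |1/\psi(i\lambda)|\le C\rho\quad\text{when }\rho\le\tfrac12. \tag{4.4}$$

By the Cauchy-Riemann equations, $\int{\rm Im}\,\ell(x+i\lambda)\,d\lambda$ has $x$-derivative $-2\zeta$. It vanishes at $x=\pi/2$, so $\int\alpha\,d\lambda=(\pi-\gamma)\zeta$. Restricting this integral to $|\lambda|\le(\gamma/\pi)\ln L$ and using (4.4), we get

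$$(\pi-\gamma)\zeta\ge\gamma\ln L-C. \tag{4.5}$$

This proves the assertion on $\coth\zeta$.

**A bound on $k$.** Let $z=x+i\lambda$ with $|x|\le\gamma/2$. The real part and the modulus of each denominator in (3.6) are both $\asymp\cosh2(\lambda-\lambda_j)$. Since $v_j>0$,

$$|y^{++}-y^{--}|\asymp W(\lambda)\equiv\sum_j\frac{v_j}{\cosh2(\lambda-\lambda_j)}\asymp{\rm Im}\,y(\tfrac\gamma2+i\lambda)=\frac{|y(\frac\gamma2+i\lambda)|}{w(\lambda)}. \tag{4.6}$$

Thus $\Lambda$ has no zero in the closed strip, and $k$ is analytic there. On $x=\gamma/2$ we have $|Q^{--}/Q|=1$ and $|y^{++}|\le C|y|$. Then (3.5) gives $|\Lambda|\ge|\sin(\gamma+i\lambda)|^L/(Cw)$.

On the same line $R/|\sin(\gamma+i\lambda)|$ is unitary. The entries of $R_{0L}\cdots R_{02}$ therefore have norm at most $|\sin(\gamma+i\lambda)|^{L-1}$, and so $\|t_\gamma\|\le C|\sin(\gamma+i\lambda)|^L$. The adjoint relation of §3 carries the bounds on $\Lambda$ and on these entries to $x=-\gamma/2$. Hence $|k|\le Cw$ on both boundary lines.

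The logarithms of $W$ and of $|y(\gamma/2+i\lambda)|$ have bounded derivatives, so $w(\lambda')\le Cw(\lambda)e^{C|\lambda-\lambda'|}$. The subharmonic function $\ln|k|$ grows at most linearly and is bounded by its Poisson integral over the boundary. The Poisson kernel of a strip decays exponentially, and we conclude that

$$|k(x+i\lambda)|\le Cw(\lambda)\qquad(|x|\le\gamma/2). \tag{4.7}$$

**A bound on $E$.** Define $F=(k-\omega/2)\psi^-+(k+\omega/2)\psi^+$. From (3.4) and (3.5),

$$\psi^++\psi^-=-\frac{\Lambda Q\hat Q}{s^+s^-}=-\frac{2y\,(y^{++}-y^{--})}{(y+y^{++})(y+y^{--})}. \tag{4.8}$$

The first form shows that $F$ has period $\pi$, is bounded at $\pm i\infty$, and has poles only at $\pm\gamma/2$. The second form, with (4.2) and (4.6), gives $|\psi^++\psi^-|\le C|1-(\psi^+)^2|/w$ on the imaginary axis. Then (4.3) and (4.7) yield $|F(i\lambda)|\le CL^2$ for all real $\lambda$.

Next we have the identity

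$$F^+-F^-=E\psi+(k^++\omega/2)\psi^{++}-(k^--\omega/2)\psi^{--}. \tag{4.9}$$

By (3.9), the right-hand side is regular at $z=0$. So $F^+$ and $F^-$ have the same principal part there. Let $f$ be a polynomial in $\cot z$ with this principal part. By Liouville's theorem we can choose its constant term so that $F=f^++f^-$.

The function $f$ is analytic and bounded for $\gamma/2\le{\rm Re}\,z\le\pi-\gamma/2$. Its values on the two edges add up to $F(i\lambda)$. Cauchy's formula with an antiperiodic kernel gives, inside this strip,

$$f(z)=\frac1{2(\pi-\gamma)}\int_{-\infty}^\infty\frac{F(i\lambda)\,d\lambda}{\sin[\pi(z-\gamma/2-i\lambda)/(\pi-\gamma)]}.$$

Hence $|f|\le CL^2$ on ${\rm Re}\,z=\gamma$ and on ${\rm Re}\,z=\pi-\gamma$. The left-hand side of (4.9) equals $f^{++}-f^{--}$ and is thus $O(L^2)$ on the imaginary axis. With (4.3), (4.4) and (4.7) we arrive at

$$|E(i\lambda)|\le CL^2\rho(\lambda)\qquad\text{when }\rho(\lambda)\le\tfrac12. \tag{4.10}$$

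**Proof of (2.7).** Put $\tilde k=k-\omega z/\gamma$, so that $\tilde k^+-\tilde k^-=E$. Define $\lambda_*$ by $e^{\pi\lambda_*/\gamma}=L/(3\ln L)$. Then $\rho\le L^{-6}$ for $|\lambda|\le\lambda_*$. For real $z$ with $|z|<\gamma/2$,

$$\tilde k'(z)=\frac1{2\pi i}\oint\frac{(\pi/\gamma)^2\,\tilde k(z')\,dz'}{\sin^2[\pi(z'-z)/\gamma]},$$

where the contour is the rectangle with corners $\pm\gamma/2\pm i\lambda_*$.

The kernel has period $\gamma$, so the two vertical sides together contribute at most

$$C\int_{-\lambda_*}^{\lambda_*}\frac{|E(i\lambda)|\,d\lambda}{\sinh^2(\pi\lambda/\gamma)}=O(L^{-4}).$$

Here we used that $\rho/\lambda^2$ is exponentially small in $L$ for $|\lambda|\le1$. On the horizontal sides $|\tilde k|\le C\ln L$, and the kernel is $O(L^{-2}\ln^2L)$.

These bounds are uniform in $z$. Letting $z\to\gamma/2$ gives $k'(\gamma/2)=\omega/\gamma+O(L^{-2}\ln^3L)$. By (3.8) this is (2.7), and the theorem is proved.

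## §5. Phase boundary and excitation gap

Since $\eta<2$, the error in (2.7) is negligible compared with $|m|\sim L^{-\eta/2}$. The theorem and (2.5) give $d_\perp+\Delta d_z=A\sin\gamma$ and $d_z+\Delta d_\perp=A\sin^2\gamma/\gamma$. Therefore

$$\boxed{\;d_\perp=A\left(\frac1{\sin\gamma}-\frac{\cos\gamma}\gamma\right),\qquad d_z=A\left(\frac1\gamma-\cot\gamma\right).\;} \tag{5.1}$$

The ratio $d_z/d_\perp$ is the weight (1.5).

The alternation in (1.2) adds the term $g\int\cos\theta\,dx$ to the Gaussian Hamiltonian, with $g=2J_0A\sin\gamma\;\delta_{\rm eff}$ and

$$\delta_{\rm eff}=\frac{(\gamma-\sin\gamma\cos\gamma)\,\delta_\perp+(\sin\gamma-\gamma\cos\gamma)\,\delta_z}{\gamma\sin^2\gamma}. \tag{5.2}$$

As in [5], stronger even bonds ($\delta_{\rm eff}>0$) give the Haldane phase, and $\delta_{\rm eff}<0$ gives the LD phase.

The lightest excitation is the soliton. Its energy is $vK_\nu[\pi|g|\Gamma(1-\eta/4)/(2v\Gamma(\eta/4))]^\nu$, where $K_\nu=2\Gamma(\nu-\frac12)/(\sqrt\pi\,\Gamma(\nu))$ [7,9,10]. We obtain

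$$\epsilon_{\rm gap}\simeq\frac{2\sqrt\pi J_0\sin\gamma}{\gamma}\,\frac{\Gamma(\nu-\frac12)}{\Gamma(\nu)}\left[\gamma A\,\frac{\Gamma(1-\eta/4)}{\Gamma(\eta/4)}\,|\delta_{\rm eff}|\right]^\nu . \tag{5.3}$$

This is the leading term as $(\delta_\perp,\delta_z)\to0$ at fixed $\Delta$, along any ray with $\delta_{\rm eff}\ne0$. It contains no fitted constant, and it also fixes the correlation length $\xi=v/\epsilon_{\rm gap}$.

Equation (5.2) has a simple meaning. From (2.1), the coefficient of $\delta_z$ is $\partial\ln v/\partial\Delta$, and that of $\delta_\perp$ is $1-\Delta\,\partial\ln v/\partial\Delta$. Let $v_{\rm e}$ and $v_{\rm o}$ be the velocities of the uniform chains with the couplings of the even and of the odd bonds. Then

$$\delta_{\rm eff}=\frac{v_{\rm e}-v_{\rm o}}{v_{\rm e}+v_{\rm o}}+O(\delta^3). \tag{5.4}$$

A translation by one site reverses both alternations, so the relevant scaling field has no term of second order. The Haldane-LD boundary is therefore $v_{\rm e}=v_{\rm o}$, up to terms of third order.

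In Hida's model the boundary starts from the isotropic point $\kappa=0$, $\tilde D=2$. We make the usual assumption that the scaling field is a smooth function of the couplings there. By (1.3), the condition $\delta_\perp+r\delta_z=O(\delta^3)$ reads $\tilde D=2+\kappa-\kappa/r+O(\kappa^3)$. Equation (1.5) gives $r=\frac12+\frac1{10}(1-\Delta)+\cdots$, and $1-\Delta=\frac32\kappa+\cdots$ on the boundary. Hence

$$\tilde D_{\rm c}=2-\kappa+\frac35\kappa^2+O(\kappa^3). \tag{5.5}$$

The linear term is dictated by the SU(2) symmetry [5]. The estimate $r\approx\eta/2$ would produce a next term $(2\sqrt3/\pi)\kappa^{3/2}$, which is absent from (5.5).

Finally we consider $\Delta=1$, where the marginal operator produces logarithms. We use the renormalization-group matching of Affleck and Lukyanov [20], which gave

$$\langle S_0^zS_j^z\rangle\simeq(2\pi)^{-3/2}(-1)^j(\ln j)^{1/2}/j .$$

For small $\gamma$, at the scale $l=\ln j\gg1$, the running dimension of $\cos\theta$ exceeds that of $\sin\theta$ by $g_\perp(l)=(2\gamma/\pi)/\sinh(2\gamma l/\pi)$. By (5.1), the ratio of the amplitudes of $h^z$ and $S^z$ tends to $d_z/A\simeq\gamma/3$ as $l\to\infty$. At the scale $l$ this ratio is therefore

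$$\frac\gamma3\exp\int_l^\infty g_\perp\,dl'=\frac\gamma3\coth\frac{\gamma l}\pi,$$

which has the same form as the exact identity (2.6). For $\gamma\to0$ it becomes $\pi/(3l)$. The connected dimer correlation of the Heisenberg chain is thus

$$\langle h_0^zh_j^z\rangle_{\rm c}\simeq\frac{\pi^2}{9(2\pi)^{3/2}}\,\frac{(-1)^j}{j(\ln j)^{3/2}}. \tag{5.6}$$

## §6. Discussion

Equation (5.1) can be tested against the published DMRG data [10], which list $B_1^\pm=d_\perp^2/8$ and $B_1^z=d_z^2/2$. Table I compares the weight $r=\frac12(B_1^z/B_1^\pm)^{1/2}$ obtained from those data with (1.5). The differences lie within the quoted errors.

**Table I.** The weight $r$ of the longitudinal alternation.

| $\Delta$ | $\eta/2$, as in [5] | from the data of [10] | equation (1.5) |
|---|---|---|---|
| 0.9 | 0.584 | 0.5102 | 0.5103 |
| 0.7 | 0.670 | 0.5327 | 0.5325 |
| 0.5 | 0.750 | 0.5575 | 0.5575 |
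| 0.3 | 0.838 | 0.5859 | 0.5859 |
| 0.1 | 0.940 | 0.6185 | 0.6184 |
| −0.5 | 1.500 | 0.7570 | 0.7570 |

The absolute values agree as well. At $\Delta=1/2$ we have $A=0.4629$, and (5.1) gives $B_1^\pm=0.01228$ and $B_1^z=0.01527$. The values in [10] are $0.01229(2)$ and $0.01528(3)$. At $\Delta=0$, equation (5.1) reduces to the free-fermion values $d_\perp=1/\pi$ and $d_z=2/\pi^2$.

The constant in (5.6) is $0.0696$. Vekua and Sun [21] estimated $0.067$ numerically. Reference [10] proposed $(2\pi)^{-3/2}=0.0635$, from an extrapolation in which the term linear in the running coupling was set to zero. Our value is larger than that proposal by the factor $\pi^2/9$.

A small step in the couplings generates a local term proportional to the same combination of $d_\perp$ and $d_z$ as in (5.2). Equation (5.4) therefore also yields the velocity-matching rule of [11], to first order in the step and for every $0<\Delta<1$.

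The theorem is a rigorous statement about the lattice Bethe states. The results of §5 use in addition the standard Gaussian and sine-Gordon description of the chain and the cited formulas [6,7,20], and they are exact in the same sense as those formulas. The last row of Table I suggests that (5.1) also holds for $-1<\Delta<0$, but our proof needs real Bethe roots and does not cover that range. The exponent relations of [5] are unchanged. We have not determined the prefactor of the string order, nor the boundary at strong alternation, which includes the spin-1 limit.

## References

[1] Haldane F D M 1983 *Phys. Rev. Lett.* **50** 1153.

[2] Hida K 1992 *Phys. Rev. B* **45** 2207; **46** 8268.

[3] Hida K 1993 *J. Phys. Soc. Jpn.* **62** 1466.

[4] Okamoto K, Nishino D and Saika Y 1993 *J. Phys. Soc. Jpn.* **62** 2587.

[5] Okamoto K 1995 *Critical properties of the transition between the Haldane phase and the large-D phase of the spin-1/2 ferromagnetic-antiferromagnetic Heisenberg chain with on-site anisotropy*, preprint TITCMT-95-22.

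[6] Lukyanov S 1999 *Phys. Rev. B* **59** 11163; Lukyanov S and Terras V 2003 *Nucl. Phys. B* **654** 323.

[7] Zamolodchikov Al B 1995 *Int. J. Mod. Phys. A* **10** 1125.

[8] Orignac E 2004 *Eur. Phys. J. B* **39** 335.

[9] Takayoshi S and Sato M 2010 *Phys. Rev. B* **82** 214420 (arXiv:1005.1704).

[10] Hikihara T, Furusaki A and Lukyanov S 2017 *Phys. Rev. B* **96** 134429 (arXiv:1706.02538).

[11] Sedlmayr N, Ohst J, Affleck I, Sirker J and Eggert S 2012 *Phys. Rev. B* **86** 121302 (arXiv:1204.2565).

[12] Kitanine N, Kozlowski K K, Maillet J M, Slavnov N A and Terras V 2011 *J. Stat. Mech.* P05028 (arXiv:1003.4557).

[13] Alcaraz F C, Barber M N and Batchelor M T 1988 *Ann. Phys.* **182** 280.

[14] Kitazawa A 1997 *J. Phys. A* **30** L285.

[15] Korepin V E, Bogoliubov N M and Izergin A G 1993 *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press); Korepin V E 1982 *Commun. Math. Phys.* **86** 391.

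[16] Yang C N and Yang C P 1969 *J. Math. Phys.* **10** 1115.

[17] Pronko G P and Stroganov Yu G 1999 *J. Phys. A* **32** 2333.

[18] Kulish P P, Reshetikhin N Yu and Sklyanin E K 1981 *Lett. Math. Phys.* **5** 393.

[19] Aufgebauer B and Klümper A 2012 *J. Phys. A* **45** 345203; see also Jimbo M, Miwa T and Smirnov F 2009 *J. Phys. A* **42** 304018.

[20] Affleck I 1998 *J. Phys. A* **31** 4573; Lukyanov S 1998 *Nucl. Phys. B* **522** 533.

[21] Vekua T and Sun G 2016 *Phys. Rev. B* **94** 014417 (arXiv:1604.00939).
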